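\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\bb}[1]{BB_{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Profinite rigidity of Bestvina--Brady groups]{Minimal separators in the Alexander invariants of Bestvina--Brady groups and the profinite rigidity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

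\begin{abstract}
We prove that a finitely generated Bestvina--Brady group (BBG) is determined among all such groups by its finite quotients. Its finite metabelian $p$-quotients for one prime $p$ already suffice. A finitely presented BBG is determined among finitely presented BBGs by the cup product on its first cohomology. The proof recovers the minimal separators of the defining graph from the Alexander invariant, refining Chang and Ruffoni's description of the Bieri--Neumann--Strebel invariant. By contrast, kernels of other characters of a single right-angled Artin group give arbitrarily large families of non-isomorphic groups with the same finite quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ determines the \emph{right-angled Artin group} (RAAG)
\[
A_\Gamma=\langle V \mid uv=vu \text{ for each edge } uv\rangle .
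\]
The \emph{Bestvina--Brady group} (BBG) $\bb\Gamma$ is the kernel of the map $\chi\colon A_\Gamma\to\zz$ that takes the value $1$ on $V$. By \cite{BB97}, it is finitely generated exactly when $\Gamma$ is connected, and finitely presented exactly when the flag complex $\Delta_\Gamma$ is simply connected. Every RAAG is the BBG of a cone.

The \emph{profinite rigidity problem} for a class of finitely generated residually finite groups asks whether two members with the same finite quotients must be isomorphic. Kropholler and Wilkes \cite{KW16} proved that the answer is yes for RAAGs. More recently, Liu \cite{Liu26} has studied the recognition of RAAGs among Artin groups by finite quotients, and Vankov \cite{Van26} has studied profinite genus in the setting of BBGs. Some restriction on the class is necessary. The product $F_4\times F_4$ is a BBG, and it has the same finite quotients as a finitely generated subgroup that is not finitely presented \cite{PT86}.

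For RAAGs, one reads the graph from the cohomology ring. This approach meets two obstacles for BBGs. First, the group does not determine the graph: any two trees of the same size have isomorphic BBGs. Second, cup products in degree one are too coarse. The BBG of a square is not finitely presented, yet it has the same class two nilpotent quotient as the BBG $\zz^2*\zz$; see Example~\ref{ex:square}.

Algebraic invariants of BBGs were computed by Papadima and Suciu \cite{PS07}. Chang and Ruffoni used the Bieri--Neumann--Strebel (BNS) invariant to decide which BBGs of $2$-dimensional complexes are RAAGs \cite{CR22}, and later applied matroids and Whitney twists to isomorphism problems for BBGs \cite{CR26}. Automorphisms of BBGs are studied in \cite{Lei26}. We are not aware of an earlier answer to the profinite rigidity problem for this class. Here we solve it, with no assumption on dimension or on finite presentability.

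For a group $G$, let $\gr(G)$ be the graded Lie ring of its lower central series. The \emph{Chen Lie algebra} of $G$ over a field $k$ is $\gr(G/G'')\otimes k$.

\begin{introtheorem}\label{thm:main}
For connected graphs $\Gamma$ and $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\bb\Gamma\cong\bb\Lambda$.
\item $\bb\Gamma$ and $\bb\Lambda$ have isomorphic profinite completions.
\item For some prime $p$, they have the same finite metabelian $p$-quotients.
\item Over some field, their Chen Lie algebras are isomorphic as graded Lie algebras.
\end{enumerate}
\end{introtheorem}

In particular, within this class, finite presentability and the properties $FP_n$ are determined by finite quotients. We can also compare BBGs with Artin groups.

\begin{introcorollary}\label{cor:artin}
A finitely generated BBG with the same profinite completion as an Artin group is a RAAG.
\end{introcorollary}

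\subsection{Separators from the Alexander invariant}
The main idea comes from \cite[Theorem D]{CR22}. For $\Gamma$ biconnected and $\Delta_\Gamma$ simply connected, that theorem describes the complement of the BNS-invariant as an arrangement of subspaces. Its maximal members correspond to the inclusion-minimal separating subgraphs of $\Gamma$. Thus the group knows a subspace arrangement that is indexed by separators.

We need a larger arrangement of this kind, and it must be visible in finite quotients. For $A\subseteq V$, let $H_A\subseteq k^V$ be the space of vectors supported on $A$ with coordinate sum zero. The Chen Lie algebra of $\bb\Gamma$ has the form $H\oplus M$, where $H=H_V$ and $M$ is a module over $R=\operatorname{Sym}(H)$. The module $M$ is the infinitesimal \emph{Alexander invariant}.

We call $S\subseteq V$ a \emph{minimal separator} if $\Gamma\setminus S$ has at least two components that are adjacent to every vertex of $S$. For each component $C$ of $\Gamma\setminus S$, we call $S\cup C$ a \emph{bag} of $S$.

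\begin{introtheorem}\label{thm:description}
Let $\Gamma$ be connected.
\begin{enumerate}
\item The associated primes of the $R$-module $M$ are the ideals $P_S$ generated by $H_S$, where $S$ ranges over the minimal separators.
\item The spaces $H_B$, for blocks $B$ with at least three vertices, are the maximal subspaces $E\subseteq H$ such that $\dim E\ge2$ and $[E,E]$ consists of $R$-torsion elements.
\item Let $\Gamma$ be biconnected and let $S$ be a minimal separator. The spaces $H_{S\cup C}$, for components $C$ of $\Gamma\setminus S$ with $|C|\ge 2$, are the maximal subspaces $E\supseteq H_S$ such that $\dim (E/H_S)\ge2$ and $[E,E]$ vanishes in $M\otimes_R\operatorname{Frac}(R/P_S)$.
\end{enumerate}
\end{introtheorem}

In the setting of \cite{CR22}, the minimal primes give back the BNS arrangement. The embedded primes carry further information; see Example~\ref{ex:embedded}. Bags with $|C|=1$ are not invariant in general, but any isomorphism can be corrected so that it respects them (Proposition~\ref{prop:correction}).

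\subsection{From separators to isomorphisms}
The second step passes from linear algebra over $k$ back to the discrete groups. It uses the extension of Whitney's $2$-isomorphism theorem to hypergraphs due to Vertigan and Whittle \cite{VW97}.

\begin{introtheorem}\label{thm:criterion}
Let $\Gamma$ and $\Lambda$ be biconnected graphs with vertex sets $V$ and $V'$, and let $\varphi\colon H_V\to H_{V'}$ be a linear isomorphism. Suppose there is a bijection $S\mapsto S'$ between their minimal separators and, for each $S$, a bijection $B\mapsto B'$ between the bags of $S$ and those of $S'$, such that $\varphi(H_S)=H_{S'}$ and $\varphi(H_B)=H_{B'}$. Then $\bb\Gamma\cong\bb\Lambda$.
\end{introtheorem}

\subsection{The finitely presented case}
Under a finiteness assumption, a single finite quotient is enough. The hypothesis below holds for every field when both groups are finitely presented. We write $\gamma_iG$ for the terms of the lower central series.

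\begin{introtheorem}\label{thm:cohomology}
Let $\Gamma$ and $\Lambda$ be connected, with $H_1(\Delta_\Gamma;k)=H_1(\Delta_\Lambda;k)=0$. Each of the following implies $\bb\Gamma\cong\bb\Lambda$.
\begin{enumerate}
\item Some linear isomorphism $H^1(\bb\Gamma;k)\to H^1(\bb\Lambda;k)$ identifies the kernels of the cup products $\bigwedge^2H^1\to H^2$.
\item We have $k=\ff_p$ with $p$ odd, and the finite groups $G/G^p\gamma_3G$ for $G=\bb\Gamma$ and $G=\bb\Lambda$ are isomorphic.
\end{enumerate}
\end{introtheorem}

\subsection{Other characters}
Theorem~\ref{thm:main} depends on the choice of $\chi$. The following examples are distinguished by the position of the BNS arrangement relative to the integer lattice.

\begin{introtheorem}\label{thm:other}
Let $\Gamma$ be the cone over a pentagon. For every $N$, there are $N$ homomorphisms $A_\Gamma\to\zz$, positive on every vertex, whose kernels are of type $F$, are pairwise non-isomorphic, and have isomorphic profinite completions.
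\end{introtheorem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up notation and describes the Chen Lie algebra. Section~\ref{sec:iso} constructs isomorphisms and proves Theorem~\ref{thm:criterion}. Section~\ref{sec:quotients} proves Theorems~\ref{thm:description} and~\ref{thm:main} and Corollary~\ref{cor:artin}. Theorems~\ref{thm:cohomology} and~\ref{thm:other} are proved in Sections~\ref{sec:fp} and~\ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Graphs are finite and simplicial. We write $\lk(v)$ for the set of neighbors of $v$, and $\st(v)=\lk(v)\cup\{v\}$. For $A\subseteq V$, the full subgraph on $A$ is $\Gamma[A]$, and $\Gamma\setminus A=\Gamma[V\setminus A]$. Components are identified with their vertex sets.

A graph is \emph{biconnected} if it is connected, has at least three vertices, and has no cut vertex. The \emph{blocks} of a connected graph are its maximal biconnected subgraphs together with the edges that lie on no cycle. The group $\bb\Gamma$ is the free product of the BBGs of the blocks, as one sees from the presentation in \cite{DL99}.

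A component $C$ of $\Gamma\setminus S$ is \emph{full} if every vertex of $S$ has a neighbor in $C$, and \emph{large} if $|C|\ge2$. Thus a minimal separator is a set with at least two full components. This is the usual meaning in graph theory, and it allows one minimal separator to contain another. In a biconnected graph, every minimal separator has at least two vertices.

\begin{lemma}\label{lem:close}
Let $u$ and $z$ be distinct non-adjacent vertices of a connected graph. Let $C$ be the component of $\Gamma\setminus\st(u)$ containing $z$, and let $T$ be the set of vertices outside $C$ with a neighbor in $C$. Then $T$ is a minimal separator, $C$ is a component of $\Gamma\setminus T$, and $u\notin T\cup C$.
\end{lemma}
\begin{proof}
We have $T\subseteq\lk(u)$. So both $C$ and the component of $u$ in $\Gamma\setminus T$ are full.
\end{proof}

Fix a field $k$. We regard $V$ as the basis of $k^V$, and also write $\chi$ for the coordinate sum on $k^V$. We will use the following facts without comment:
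\begin{itemize}
\item $H_A\cap H_B=H_{A\cap B}$;
\item $H_A+H_B=H_{A\cup B}$ if $A\cap B\ne\varnothing$;
\item if $|A|\ge2$, then $H_A\subseteq H_B$ if and only if $A\subseteq B$.
\end{itemize}

\subsection{The Chen Lie algebra}\label{sec:chen}
Let $L$ be the graded Lie algebra over $k$ with generators $V$ in degree one and relations $[u,v]=0$ for the edges $uv$. Put $\mathfrak b=H\oplus L'$.

Suppose that $\Gamma$ is connected, and fix a vertex $o$. The space $H$ is spanned by the differences $u-v$ along edges, and $[o,u-v]=[o-u,u-v]$. Hence the subalgebra generated by $H$ is an ideal of $L$, and so it equals $\mathfrak b$. In particular $\mathfrak b'=L'$. We set
\[
M=L'/L'',\qquad \mm_\Gamma=\mathfrak b/\mathfrak b''=H\oplus M .
\]

\begin{lemma}[Papadima--Suciu]\label{lem:chen}
If $\Gamma$ is connected, then the Chen Lie algebra of $\bb\Gamma$ over $k$ is $\mm_\Gamma$. The same holds with $\zz$ in place of $k$.
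\end{lemma}
\begin{proof}
We recall the argument of \cite{PS07}. Over $\zz$, we have $\gr(A_\Gamma/A_\Gamma'')\cong L/L''$ by \cite{PS06}. The group $\bb\Gamma$ is generated by the elements $uv^{-1}$ for edges $uv$ \cite{DL99}, and $uv^{-1}$ commutes with $u$. So in $A_\Gamma=\bb\Gamma\rtimes\zz$, the factor $\zz$ acts trivially on $H_1(\bb\Gamma)$. It follows that $A_\Gamma'=\bb\Gamma'$ and $A_\Gamma/A_\Gamma''=(\bb\Gamma/\bb\Gamma'')\rtimes\zz$. A split extension with trivial action on the abelianization of the kernel induces a split exact sequence on $\gr$ \cite{FR85}. This gives the claim.
\end{proof}

The space $M$ is a module over $\widetilde R=k[x_v:v\in V]$, where $x_v$ acts as $\operatorname{ad}v$. The subring $R=\operatorname{Sym}(H)$ acts through the adjoint action of $H$, so the $R$-module structure depends only on $\mm_\Gamma$. Over $\widetilde R$, the module $M$ is generated by the alternating symbols $[a,b]$. The relations are $[a,b]=0$ for edges $ab$, and
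\begin{equation}\label{eq:jacobi}
x_a[b,c]+x_b[c,a]+x_c[a,b]=0 .
\end{equation}
This presentation is graded by $\mathbb N^V$, which leads to a known description of $M$; see \cite{PS06,AFRSS24}.

\begin{lemma}\label{lem:graded}
If $\alpha\in\mathbb N^V$ has support $A$, then $M_\alpha\cong\widetilde H_0(\Gamma[A];k)$. Under these isomorphisms, multiplication by $x_v$ is induced by the inclusion of $A$ in $A\cup\{v\}$.
\end{lemma}
\begin{proof}
In degree $\alpha$, there is one generator $(x^\alpha/x_ax_b)[a,b]$ for each edge of the simplex on $A$. The relations are the boundaries of the triangles of that simplex and the edges of $\Gamma[A]$. Send this generator to the class of $a-b$.
\end{proof}

In particular, the brackets $[a,b]$ of non-adjacent pairs form a basis of the degree two part $M_2$. Moreover,
\begin{equation}\label{eq:path}
x_{z_1}\cdots x_{z_r}[a,b]=0\quad\text{whenever } a,z_1,\dots,z_r,b \text{ is a path in }\Gamma .
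\end{equation}

\section{BBGs that are isomorphic}\label{sec:iso}

\subsection{Twists}
Let $u$ and $w$ be adjacent vertices, and let $V=U\sqcup W\sqcup\{u,w\}$. Suppose that both ends of every edge joining $U$ to $W$ are adjacent to both $u$ and $w$. Let $\sigma$ be the transposition of $u$ and $w$. The \emph{twist} $\Gamma^\tau$ is obtained from $\Gamma$ by replacing each edge $yz$, where $y\in W$ and $z\in\{u,w\}$, with $y\sigma(z)$. If no edge joins $U$ to $W$, this is a Whitney twist about an edge. The next lemma extends the use of Whitney twists in \cite{CR26}.

\begin{lemma}\label{lem:twist}
We have $\bb{\Gamma^\tau}\cong\bb\Gamma$.
\end{lemma}
\begin{proof}
Let $\Gamma_1=\Gamma[U\cup\{u,w\}]$ and $\Gamma_2=\Gamma[W\cup\{u,w\}]$, and let $\Gamma_0=\Gamma_1\cup\Gamma_2$. Then $A_{\Gamma_0}$ is the amalgam of $A_{\Gamma_1}$ and $A_{\Gamma_2}$ over $\langle u,w\rangle\cong\zz^2$. Since $\chi$ maps this subgroup onto $\zz$, the group $\bb{\Gamma_0}$ is transitive on the edges of the Bass--Serre tree. Therefore
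\[
\bb{\Gamma_0}=\bb{\Gamma_1}*_{\langle e\rangle}\bb{\Gamma_2},\qquad e=uw^{-1}.
\]
For an edge $xy$ with $x\in U$ and $y\in W$, put $\bar x=xu^{-1}$ and $\bar y=yu^{-1}$. The commutator $[\bar x,\bar y]$ equals $[x,y]$ and commutes with $u$. Its normal closures in $A_{\Gamma_0}$ and in $\bb{\Gamma_0}$ are thus equal. So $\bb\Gamma$ is the quotient of the amalgam by the relations $[\bar x,\bar y]=1$. The same description applies to $\Gamma^\tau$.

The rule $v\mapsto\sigma(v)^{-1}$ defines an isomorphism $\theta$ from $A_{\Gamma_2}$ to the RAAG on $\Gamma^\tau[W\cup\{u,w\}]$. It preserves the BBGs and fixes $e$. Together with the identity on $\bb{\Gamma_1}$, it gives an isomorphism between the two amalgams. We have $\theta(\bar y)=\bar y^{-1}e^{-1}$, and $e$ commutes with $\bar x$. Hence the relation $[\bar x,\theta(\bar y)]=1$ is equivalent to $[\bar x,\bar y]=1$, and the isomorphism descends to the quotients.
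\end{proof}

\subsection{Hypergraphs}
A \emph{hypergraph} on $V$ is a finite indexed family $(e_j)_{j\in J}$ of subsets of $V$, called its edges. Its \emph{rank function} assigns to $I\subseteq J$ the number of vertices covered by $(e_j)_{j\in I}$, minus the number of connected components that these edges form. Equivalently,
\begin{equation}\label{eq:rank}
r(I)=\dim\sum_{j\in I}H_{e_j},
\end{equation}
over any field. A \emph{twisting partition} is a partition $V=U\sqcup W\sqcup\{u\}\sqcup\{w\}$ such that every edge meeting both $U$ and $W$ contains both $u$ and $w$. The corresponding \emph{twisting} exchanges $u$ and $w$ in every edge disjoint from $U$. It preserves the rank function.

Vertigan and Whittle \cite{VW97} proved that two hypergraphs without isolated vertices have isomorphic rank functions if and only if they are related, up to isomorphism, by three operations: twisting, splitting at a cut vertex, and joining two components at a vertex. We need the following case.

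\begin{theorem}[Vertigan--Whittle]\label{thm:VW}
Consider two hypergraphs with the same index set and the same rank function. Suppose that in each of them every edge has at least two vertices and some edge is the whole vertex set. Then the second is obtained from the first by a sequence of twistings and a renaming of the vertices.
\end{theorem}

Indeed, such a hypergraph admits no splitting or joining, and twisting preserves the hypotheses. To make the final isomorphism respect the indices, first repeat the distinct edges different numbers of times.

A \emph{separator system} on $V$ is a finite family of sets $S_i$ with $|S_i|\ge2$, together with \emph{bags} $B_{ij}\supsetneq S_i$, such that for each $i$ the sets $B_{ij}\setminus S_i$ partition $V\setminus S_i$. We view it as the hypergraph with edges $V$, $S_i$ and $B_{ij}$. Its \emph{graph} has vertex set $V$. Two distinct vertices are adjacent when, for every $i$, some bag $B_{ij}$ contains both.

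\begin{lemma}\label{lem:system}
A twisting takes a separator system to a separator system. The graph of the new system is isomorphic either to the graph of the old one or to a twist of it.
\end{lemma}
\begin{proof}
The rank function determines the sizes of the edges and the inclusions $S_i\subsetneq B_{ij}$. Given these, the partition condition says that the bags of $S_i$ together have rank $|V|-1$, and that $\sum_j(|B_{ij}|-|S_i|)=|V|-|S_i|$. All of this is preserved by twisting.

Let $\Gamma$ be the graph of the old system. If $U$ or $W$ is empty, the twisting at most renames $u$ and $w$. So assume that both are nonempty.

Suppose that $u$ and $w$ are not adjacent. Then for some $i$, no bag of $S_i$ contains both, and in particular $u,w\notin S_i$. No bag of $S_i$ meets both $U$ and $W$. But these bags cover $V$ and all contain the nonempty set $S_i\subseteq U\cup W$. So one of $U$ and $W$ is empty, a contradiction.

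Now let $xy$ be an edge of $\Gamma$ with $x\in U$ and $y\in W$. For each $i$, some bag of $S_i$ contains $x$ and $y$. It meets both $U$ and $W$, so it also contains $u$ and $w$. Hence $x$ and $y$ are adjacent to $u$ and $w$, and $\Gamma^\tau$ is defined.

Finally, the twisting fixes each bag that meets $U$ or contains $\{u,w\}$, and acts as $\sigma$ on each bag that meets $W$. So the graph of the new system is $\Gamma^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The minimal separators of $\Gamma$ and their bags form a separator system. By Lemma~\ref{lem:close}, its graph is $\Gamma$. The same holds for $\Lambda$. By \eqref{eq:rank}, the two systems have the same rank function. Now apply Theorem~\ref{thm:VW}, Lemma~\ref{lem:system} and Lemma~\ref{lem:twist}.
\end{proof}

\section{BBGs with the same finite quotients}\label{sec:quotients}

\subsection{The associated primes}

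\begin{proof}[Proof of Theorem~\ref{thm:description}(1)]
We first work over $\widetilde R$. Since $M$ is $\mathbb N^V$-graded, each associated prime has the form $\widetilde P_S=(x_s:s\in S)$ and annihilates a homogeneous element $m$ whose annihilator is exactly $\widetilde P_S$. By Lemma~\ref{lem:graded}, the support of the degree of $m$ is disjoint from $S$. After multiplying $m$ by the variables outside $S$, we may assume that this support is $A=V\setminus S$. Thus $\widetilde P_S$ is associated if and only if some nonzero class in $\widetilde H_0(\Gamma[A])$ dies in $\Gamma[A\cup\{s\}]$ for every $s\in S$.

Adding $s$ merges the components adjacent to $s$ and leaves the others unchanged. So a reduced class dies exactly when it is supported on the components adjacent to $s$. A nonzero class that dies for all $s$ therefore exists if and only if there are at least two full components.

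The associated primes over $R$ are the contractions of those over $\widetilde R$. Indeed, $R/(\widetilde P\cap R)$ embeds in $\widetilde R/\widetilde P$; conversely, a $\widetilde P$-coprimary module has $\widetilde P\cap R$ as its only associated prime over $R$, and we may apply primary decomposition. Finally, $S\ne\varnothing$ because $\Gamma$ is connected. The projection $H\to k^{V\setminus S}$ is then onto, with kernel $H_S$. Hence $\widetilde P_S\cap R=P_S$.
\end{proof}

\begin{example}\label{ex:embedded}
Take the cone with cone vertex $h$ over a square $abcd$, and add a vertex adjacent to $h$ and $a$. The minimal separators are $\{h,a\}$, $\{h,b,d\}$ and $\{h,a,c\}$. The last one contains the first, so it gives an embedded prime and does not appear as a maximal member of the BNS arrangement. It is the only minimal separator that separates $b$ from $d$.
\end{example}

\subsection{Blocks and large bags}
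Let $S\subseteq V$ be nonempty, and put $\kappa_S=\operatorname{Frac}(R/P_S)$. Fix $s\in S$. For $v\in V$, let $y_v\in\kappa_S$ be the class of $v-s$. Then $y_v=0$ for $v\in S$, and $R/P_S$ is the polynomial ring on the $y_a$ with $a\notin S$. The space $M\otimes_R\kappa_S$ is a module over $\kappa_S[t]$, where $t=x_s$, and $x_v$ acts on it as $t+y_v$.

\begin{lemma}\label{lem:upper}
Let $E\subseteq H$ be a subspace whose image in $H/H_S$ has dimension at least two. If $[E,E]$ vanishes in $M\otimes_R\kappa_S$, then $E\subseteq H_{S\cup C}$ for some component $C$ of $\Gamma\setminus S$.
\end{lemma}
\begin{proof}
Make $\kappa_S$ an $\widetilde R$-module by $x_v\mapsto y_v$. For a component $C$ with indicator function $1_C$, the formula
\[
\theta_C([a,b])=y_ay_b\,(1_C(a)-1_C(b))
\]
vanishes on edges and respects \eqref{eq:jacobi}. So it defines an $\widetilde R$-linear map $M\to\kappa_S$, which factors through $M\otimes_R\kappa_S$. For $h=\sum h_vv$, put $\xi(h)=\sum_v h_vy_v$ and $\xi_C(h)=\sum_{v\in C}h_vy_v$. Then
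\[
\theta_C([h,h'])=\xi_C(h)\xi(h')-\xi(h)\xi_C(h').
\]
Fix $h\in E\setminus H_S$, and choose $C$ with $\xi_C(h)\ne0$. Let $h'\in E$ be independent of $h$ modulo $H_S$. Then $\xi(h)$ and $\xi(h')$ are coprime linear forms. Since $\theta_C([h,h'])=0$, there is $\lambda\in k$ with $\xi_C(h)=\lambda\xi(h)$ and $\xi_C(h')=\lambda\xi(h')$. Comparing a nonzero coefficient of $\xi_C(h)$ gives $\lambda=1$. So $h$ and $h'$ lie in $H_{S\cup C}$. Such elements $h'$ together with $h$ span $E$ modulo $H_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}(2)]
If $S$ is a single vertex, then $P_S=0$ and $\kappa_S=\operatorname{Frac}(R)$, and the elements $y_v$ are pairwise distinct.

Let $a$ and $b$ lie in a block $B$. For each $v\in B$, some path in $B$ joins $a$ to $b$ without having $v$ as an interior vertex. By \eqref{eq:path}, the polynomial $\prod_{z\in B\setminus\{v\}}(t+y_z)$ kills $[a,b]$. As $v$ varies, these polynomials have no common factor. So $[a,b]$ is zero in $M\otimes_R\operatorname{Frac}(R)$, and $[H_B,H_B]$ consists of torsion elements.

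Conversely, suppose that $\dim E\ge2$ and that $[E,E]$ consists of torsion elements. Apply Lemma~\ref{lem:upper} with $S=\{v\}$ for each cut vertex $v$. We obtain $E\subseteq H_X$ for a set $X$ no two vertices of which are separated by a cut vertex. Such a set lies in a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}(3)]
By Lemma~\ref{lem:upper}, it is enough to show that $[a,b]$ vanishes in $M\otimes_R\kappa_S$ whenever $a$ and $b$ lie in one bag $S\cup C$.

Since $\Gamma$ has no cut vertex, \eqref{eq:path} shows that $\prod_{z\ne v}x_z$ kills $M$ for every $v$. The greatest common divisor of these elements of $\kappa_S[t]$, over $v\notin S$, is $t^{|S|}$. So $t$ acts nilpotently on $M\otimes_R\kappa_S$, and $x_v=t+y_v$ acts invertibly for $v\notin S$. By \eqref{eq:path} again, $[a,b]$ vanishes whenever $a$ and $b$ are joined by a path with no interior vertex in $S$. This covers the case $a,b\in C$. It also covers the case $a,b\in S$, using a path through a full component.

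It remains to treat $a\in C$ and $b\in S$. Choose a vertex $c$ in a full component other than $C$, and a vertex $s_0\in S$ with a neighbor in $C$. By the previous paragraph, $[a,s_0]$, $[c,s_0]$ and $[c,b]$ vanish. Relation \eqref{eq:jacobi} for $a,c,s_0$ gives $t[a,c]=0$. The same relation for $a,c,b$ then gives $x_c[b,a]=0$. Hence $[a,b]=0$.
\end{proof}

\subsection{Components with one vertex}
Theorem~\ref{thm:description}(3) cannot be extended to all bags. For example, let $x$ and $u$ be opposite vertices of a square, and let $c\in k\setminus\{0,1\}$. Then $x\mapsto cx+(1-c)u$ defines an automorphism of $L$ that preserves $\chi$, and it takes $H_{\st(x)}$ to a subspace that does not come from a bag. We now show that automorphisms of this kind account for all the ambiguity.

In this subsection $\Gamma$ is biconnected. For a minimal separator $S$, we use the following notation.
\begin{itemize}
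\item $\lk(S)$ is the set of vertices adjacent to every vertex of $S$.
\item $X_S$ is the set of vertices whose link is exactly $S$.
\item $Z_S=\{h\in H:[h,H_S]=0\}$.
\item $S^+$ is the intersection of all bags $T\cup C$ such that $T$ is a minimal separator, $C$ is a large component of $\Gamma\setminus T$, $S\subseteq T\cup C$, and $S\not\subseteq T$. If there are none, $S^+=V$.
\end{itemize}
An \emph{apex} of $S$ is a vertex of $S$ adjacent to all the other vertices of $S$.

\begin{lemma}\label{lem:small}
Let $S$ be a minimal separator.
\begin{enumerate}
\item If $\{x\}$ is a component of $\Gamma\setminus S$, then $\lk(x)$ is a minimal separator.
\item If $X_S\ne\varnothing$, then $S^+=S\cup\lk(S)$.
\item For $x\in\lk(S)$ and $s\in S$, we have $x-s\in H_S+Z_S$ if and only if $S$ has an apex.
\item Let $x\in X_S$, let $z$ be a vertex with $S\subseteq\st(z)$, and let $T$ be a minimal separator. If $x\in T$, then $z\in T$. If $x$ lies in a large component $C$ of $\Gamma\setminus T$, then $z\in T\cup C$.
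\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (1). Take a full component $C\ne\{x\}$ of $\Gamma\setminus S$. Since $\lk(x)\subseteq S$, the component of $\Gamma\setminus\lk(x)$ containing $C$ is full. So is $\{x\}$.

Proof of (2). For each bag $T\cup C$ in the definition of $S^+$, the set $S$ meets $C$. So the bag contains $\lk(S)$. Conversely, let $u\notin S\cup\lk(S)$. Choose $s\in S$ not adjacent to $u$, and choose $x\in X_S$. The adjacent vertices $x$ and $s$ lie in one component $C$ of $\Gamma\setminus\st(u)$, which is therefore large. Lemma~\ref{lem:close} gives a bag $T\cup C$ that omits $u$. It contains $\lk(x)=S$, and $s\notin T$. Hence $u\notin S^+$.

Proof of (3). Since $x$ commutes with $S$, the condition says that some $y\in k^S$ with $\chi(y)=1$ satisfies $[y,H_S]=0$. An apex is such a vector. Conversely, given $y=\sum c_aa$ with these properties, the bracket $[y,a]$ is independent of $a\in S$. So it equals $\sum c_a[y,a]=[y,y]=0$. The brackets of non-adjacent pairs are linearly independent, so every vertex in the support of $y$ is an apex.

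Proof of (4). If $x\in T$, then $x$ has neighbors in two different components of $\Gamma\setminus T$. These neighbors lie in $S\subseteq\st(z)$, which forces $z\in T$. If $x\in C$ with $C$ large, then $x$ has a neighbor $s\in C$. Thus $z\in\st(s)\subseteq T\cup C$.
\end{proof}

\begin{proposition}\label{prop:correction}
Let $\Gamma$ and $\Lambda$ be biconnected. If $\mm_\Gamma\cong\mm_\Lambda$ as graded Lie algebras, then some isomorphism satisfies the hypothesis of Theorem~\ref{thm:criterion} in degree one.
\end{proposition}
\begin{proof}
Let $\varphi\colon\mm_\Gamma\to\mm_\Lambda$ be an isomorphism. By Theorem~\ref{thm:description}, there are bijections $S\mapsto S'$ of minimal separators and $C\mapsto C'$ of their large components, with
\[
\varphi(H_S)=H_{S'},\qquad \varphi(H_{S\cup C})=H_{S'\cup C'}.
\]
It follows that $\varphi(H_{S^+})=H_{(S')^+}$ and $\varphi(Z_S)=Z_{S'}$.

Call $S$ \emph{settled} if there is a bijection $x\mapsto x'$ from $X_S$ to $X_{S'}$ with $\varphi(H_{\st(x)})=H_{\st(x')}$. We settle the minimal separators one at a time, in order of nondecreasing size. At each step we precompose $\varphi$ with an automorphism that preserves all the subspaces matched so far. Let $S$ be the next separator.

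\smallskip\noindent\emph{Step 1: the other bags of $S$.}
By Lemma~\ref{lem:small}(1), a one-vertex component $\{x\}$ of $\Gamma\setminus S$ with $x\notin X_S$ is the same thing as a vertex $x\in X_T\setminus S$ for a minimal separator $T\subsetneq S$. Such a $T$ is already settled. The conditions on $x$ and $T$ say that $H_T\subsetneq H_S$ and $H_{\st(x)}\not\subseteq H_S$, so they are preserved by $\varphi$. Also $H_{S\cup\{x\}}=H_S+H_{\st(x)}$. Thus $\varphi$ matches all bags of $S$ and $S'$ except possibly those coming from $X_S$ and $X_{S'}$. Summing these spaces with $H_S$ gives
\begin{equation}\label{eq:rest}
\varphi(H_{V\setminus X_S})=H_{V'\setminus X_{S'}} .
\end{equation}
In particular $|X_S|=|X_{S'}|$. If these sets are empty, then $S$ is settled. Otherwise, write $X_S=\{u_1,\dots,u_r\}$ and $X_{S'}=\{u_1',\dots,u_r'\}$.

\smallskip\noindent\emph{Step 2: new generators.}
By Lemma~\ref{lem:small}(2), we have $\varphi(H_{S\cup\lk(S)})=H_{S'\cup\lk(S')}$. By Lemma~\ref{lem:small}(3), the set $S$ has an apex if and only if $H_{S\cup\lk(S)}\subseteq H_S+Z_S$. So $S$ has an apex if and only if $S'$ does.

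Fix $s\in S$ and $s'\in S'$. Put
\[
h_i=\varphi^{-1}(u_i'-s')\in H_{S\cup\lk(S)},
\]
and let $g_i$ be the component of $h_i$ in $k^{\lk(S)}$. If $S$ has an apex $z$, put $p_i=g_i+(1-\chi(g_i))z$.

Suppose instead that $S$ has no apex. Lemma~\ref{lem:small}(3), applied in $\Lambda$, gives $h_i\notin H_S+Z_S$. If $\chi(g_i)=0$, then $g_i\in Z_S$ and $h_i-g_i\in H_S$, a contradiction. So we may put $p_i=g_i/\chi(g_i)$.

In both cases $\chi(p_i)=1$, the vector $p_i-s$ is a nonzero multiple of $h_i$ modulo $H_S$, and $p_i$ is supported on vertices $z$ with $S\subseteq\st(z)$.

\smallskip\noindent\emph{Step 3: the correction.}
Define $\alpha(u_i)=p_i$, and let $\alpha$ fix all other vertices. Each $p_i$ commutes with $S=\lk(u_i)$, so $\alpha$ is an endomorphism of $L$. It preserves $\chi$. By \eqref{eq:rest}, the $X_S$-coordinates of $h_1,\dots,h_r$ form a basis of $k^{X_S}$. The same is then true of $p_1,\dots,p_r$. So $\alpha$ is bijective in degree one. It is therefore surjective, and it is an automorphism because each graded piece of $L$ is finite-dimensional. It induces an automorphism of $\mm_\Gamma$.

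By Lemma~\ref{lem:small}(4), the map $\alpha$ preserves $H_T$ for every minimal separator $T$, and $H_{T\cup C}$ for every large component $C$. It also preserves $H_{\st(x)}$ for $x\in X_T$ with $T\ne S$, because $\st(x)=T\cup\{x\}$ and $\alpha$ fixes $x$. So $\varphi\alpha$ retains all earlier matchings. Finally,
\[
\varphi\alpha(H_{\st(u_i)})=\varphi(H_S+kh_i)=H_{\st(u_i')} .
\]
Hence $S$ is settled for $\varphi\alpha$.

\smallskip
Once every minimal separator is settled, Step 1 shows that all bags are matched.
\end{proof}

\subsection{Profinite rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

Assume (3). Finitely generated profinite groups with the same finite quotients are isomorphic \cite[\S3.2]{RZ10}. So the pro-$p$ completions of $\bb\Gamma/\bb\Gamma''$ and $\bb\Lambda/\bb\Lambda''$ are isomorphic. For a finitely generated group $G$, the closed lower central series of the pro-$p$ completion has graded Lie ring $\gr(G)\otimes\zz_p$. This gives (4) over $\ff_p$ and over $\qq_p$.

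Assume (4). By Lemma~\ref{lem:chen}, there is a graded isomorphism $\varphi\colon\mm_\Gamma\to\mm_\Lambda$. By Theorem~\ref{thm:description}(2), it induces a bijection $B\mapsto B'$ between the blocks with at least three vertices, with $\varphi(H_B)=H_{B'}$. Since $H$ is the direct sum of the spaces $H_B$ over all blocks, the two graphs also have equally many blocks that are single edges.

By Lemma~\ref{lem:graded}, the algebra $\mm_B$ embeds in $\mm_\Gamma$, and by \S\ref{sec:chen} it is generated by $H_B$. Thus $\varphi$ restricts to an isomorphism $\mm_B\to\mm_{B'}$. Proposition~\ref{prop:correction} and Theorem~\ref{thm:criterion} give $\bb B\cong\bb{B'}$. Taking free products over the blocks yields (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
We use the odd contraction, as in \cite{PS07}. Let $G$ be an Artin group on a finite graph. Let $A$ be the RAAG obtained from $G$ by imposing $a=b$ for edges with odd label and $ab=ba$ for edges with even label.

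An Artin relation of length $m$ implies $(ab)^m=(ba)^m$. In a torsion-free nilpotent group, roots are unique, so this gives $ab=ba$, and then $a=b$ if $m$ is odd. Hence every map from $G$ to a torsion-free nilpotent group factors through $A$. It follows that $G$ and $A$ have the same Chen Lie algebra over $\qq$.

If $\bb\Gamma$ has the same profinite completion as $G$, then, as in the previous proof, $\bb\Gamma$ and $G$ have the same Chen Lie algebra over $\qq_p$. Since $A$ is the BBG of a cone, Theorem~\ref{thm:main} gives $\bb\Gamma\cong A$.
\end{proof}

\section{Finitely presented BBGs}\label{sec:fp}

We first check that $\mathfrak b$ is determined in degree two. For simply connected $\Delta_\Gamma$ and $k=\qq$, this is contained in \cite{PS07}. The argument below is a Lie algebra version of that in \cite{DL99}.

\begin{lemma}\label{lem:quadratic}
If $\Gamma$ is connected and $H_1(\Delta_\Gamma;k)=0$, then $\mathfrak b$ has a presentation with generating space $H$ and relations in degree two.
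\end{lemma}
\begin{proof}
Let $\mathfrak h$ be generated by $H$, with one relation $[u-v,v-w]=0$ for each triangle $uvw$. There is a natural map $\mathfrak h\to\mathfrak b$.

Fix a vertex $o$. For an oriented edge $uv$, put $D(u-v)=[o-u,u-v]\in\mathfrak h$. Reversing the edge changes the sign. On all three edges of a triangle $uvw$, the map $D$ agrees with $\operatorname{ad}(o-u)$. Boundaries of triangles span the cycle space of $\Gamma$, so $D$ defines a linear map on $H$. For the same reason, it respects each defining relation of $\mathfrak h$, and so it extends to a derivation.

In the semidirect product $\mathfrak h\rtimes kD$, the elements $D+(v-o)$, for $v\in V$, satisfy the defining relations of $L$. The resulting map from $L$ restricts to a map $\mathfrak b\to\mathfrak h$ that is the identity on $H$. Both algebras are generated by $H$, so the two maps are inverse to each other.
\end{proof}

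\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Let $G=\bb\Gamma$. By Lemma~\ref{lem:quadratic}, the kernel of the bracket $\bigwedge^2H\to M_2$ determines $\mm_\Gamma$. By Theorem~\ref{thm:main}, it is enough to recover this kernel, up to a linear isomorphism of $H$, from the data in (1) or (2).

By Lemma~\ref{lem:chen}, the groups $H_1(G)$ and $\gr_2(G)$ are free abelian. There is an exact sequence
\[
H_2(G)\to \textstyle\bigwedge^2H_1(G)\to\gr_2(G)\to0,
\]
whose first map is dual to the cup product. So the kernel of the cup product over $k$ is the annihilator of the kernel of the bracket. This handles (1).

For (2), let $Q=G/G^p\gamma_3G$. Modulo $\gamma_3G$ we have $(ab)^p=a^pb^p[b,a]^{\binom p2}$, and $p$ divides $\binom p2$. It follows that $Q/Q'=H$ and $Q'=M_2$, and the commutator of $Q$ induces the bracket.
\end{proof}

\begin{example}[The homological hypothesis is needed]\label{ex:square}
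Let $\Gamma$ be a square, and let $\Lambda$ be a triangle with one pendant edge, so that $\bb\Lambda=\zz^2*\zz$. Each graph has four vertices and two non-adjacent pairs. So for both groups, $H_1=\zz^3$ and $\gr_2=\zz^2$, and the kernel of the bracket is a rank one direct summand of $\bigwedge^2\zz^3$. The group $GL_3(\zz)$ acts transitively on such summands. Hence the class two nilpotent quotients are isomorphic. The groups are not isomorphic, since only $\bb\Lambda$ is finitely presented.
\end{example}

\section{Kernels that are not BBGs}\label{sec:other}

The examples in this section imitate the arithmetic of lens spaces. Changing a generator by a unit is possible in the profinite completion, whereas the discrete group allows only a change of sign.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $A$ be the RAAG on a pentagon with vertex set $V$, so that $A_\Gamma=A\times\langle z\rangle$. Fix a prime $q$. For $a\in\{1,\dots,q-1\}^V$, consider the map $A_\Gamma\to\zz$ given by $z\mapsto q$ and $v\mapsto a_v$. Its kernel projects isomorphically onto
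\[
K_a=\ker(A\to\zz/q,\ v\mapsto a_v).
\]
This subgroup has finite index in $A$, so it is of type $F$.

Choose units $\lambda_v\in\widehat\zz^\times$ with $\lambda_v\equiv a_v\pmod q$. The rule $v\mapsto v^{\lambda_v}$ defines an automorphism of $\widehat A$. It carries the closure of $K_a$ onto the closure of $K_{(1,\dots,1)}$. Thus all the groups $K_a$ have isomorphic profinite completions.

Next we compute the first homology of $K_a$. Let $\rho\colon A\to\mathbb C^\times$ be a nontrivial character that factors through $A/K_a$. Then $\rho(v)\ne1$ for every $v$. A $1$-cocycle $c$ with coefficients in $\rho$ satisfies
\[
c(u)(\rho(v)-1)=c(v)(\rho(u)-1)
\]
on each edge $uv$. The pentagon is connected, so $c$ is a coboundary. By Shapiro's lemma, $b_1(K_a)=5$. Hence $H_1(K_a)$ modulo torsion is the lattice
\[
L_a=\Big\{x\in\zz^V:\ \sum a_vx_v\equiv0 \pmod q\Big\}.
\]

In particular, every real character of $K_a$ extends uniquely to $A$. It lies in the BNS-invariant of $K_a$ if and only if its extension lies in that of $A$, since the index is finite \cite{Str13}. By \cite{MV95}, a nonzero character of $A$ lies outside the BNS-invariant exactly when the vertices on which it is nonzero span a subgraph that is disconnected or not dominating. For the pentagon, this means that it vanishes on two non-adjacent vertices.

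The annihilators of the maximal subspaces in the complement are therefore the five coordinate planes of $L_a\otimes\mathbb R=\mathbb R^V$ spanned by non-adjacent pairs. The lines in which two of these planes meet are the coordinate axes. Each axis meets $L_a$ in the multiples of $qv$. So any isomorphism $K_a\to K_b$ induces a signed permutation matrix that carries $L_a$ to $L_b$.

The lattice $L_b$ determines $b$ up to a scalar modulo $q$. Thus each isomorphism class contains $K_b$ for at most $2^5\cdot5!\cdot(q-1)$ of the $(q-1)^5$ vectors $b$. The number of classes tends to infinity with $q$.
\end{proof}

\end{document}
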